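# Quadratic Growth of Out-of-Time-Order Correlators in a Non-KAM System Away from Resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kicked harmonic oscillator (KHO) is a standard system to which the Kolmogorov–Arnold–Moser (KAM) theorem does not apply. Under weak kicks, its out-of-time-order correlators (OTOCs) have been reported to grow quadratically at resonances and at most linearly away from them. We determine the long-time growth without expanding in the kick strength $K$ and correct both statements. For every $K>0$ and all but countably many frequency ratios, including the golden mean, we prove that the state-averaged OTOC is asymptotic to $K^4t^2/16\omega^2\hbar^2$, where $\omega$ is the oscillator frequency. The known linear law is therefore a transient. The proof represents operator spreading as a classical random walk and controls that walk through its entropy. It needs no Diophantine condition. We also obtain the exact semiclassical rate of the early exponential growth. Finally, we exhibit a resonance at which the averaged and vacuum OTOCs grow as $t^2\ln t$, with explicit coefficients.

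## I. Introduction

The KAM theorem explains why a weakly perturbed integrable system usually keeps most of its invariant tori. It requires the unperturbed frequencies to depend on the actions. The harmonic oscillator has one frequency at all amplitudes and so falls outside the theorem. When it is kicked in resonance with that frequency, arbitrarily weak kicks can create stochastic webs that extend over the whole phase plane [1].

This paper asks whether resonant and non-resonant driving lead to different growth laws for quantum scrambling at long times. Scrambling is measured by the squared commutator, or OTOC [2]. For the ladder operators it reads

$$C_{|\psi\rangle}(t)=\langle\psi|[\hat a(t),\hat a^\dagger]^\dagger[\hat a(t),\hat a^\dagger]|\psi\rangle .\tag{1}$$

We write $\overline C(t)$ for its average over the Fock basis.

Varikuti, Sahu, Lakshminarayan and Madhok [3] studied this quantity in the KHO. At resonances they found quadratic growth, numerically and in several solvable cases. For an irrational frequency ratio $R$, they expanded to second order in $K$ and obtained

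$$\overline C(t)\approx 1+\frac{K^2t}{8\omega^2}.\tag{2}$$

A recent note by Varikuti [4] is the closest work to ours. It uses the linear independence of roots of unity to write $\overline C(t)$, for times up to the Euler totient of $R$, as a sum over squared Bessel functions. That sum is then truncated at order $K^2$, and the same contrast between quadratic and linear growth is drawn. The sensitivity to resonances has since been proposed as a resource for metrology [5].

Here we keep all orders in $K$. Our main result, Theorem 1, is that

$$\overline C(t)\sim\frac{K^4t^2}{16\,\omega^2\hbar^2}\qquad(t\to\infty)$$

for every $K>0$ whenever $e^{2\pi i/R}$ is transcendental. The coefficient is of fourth order in $K$, which is why Eq. (2) misses it. Theorem 2 shows that the growth at a resonance can be faster than quadratic.

Related results exist for other models. In the kicked rotor, quadratic growth has been found numerically and by physical arguments [6,7], and analytically at quantum resonance [8]. Markov descriptions are familiar for operator spreading in random circuits [9,10], and for kicked systems under repeated measurement [11]. The KHO has neither randomness nor measurements, and its Markov description has an arithmetic origin. We borrow from the theory of random walks in disordered media the idea that slow entropy growth forces a distribution to be nearly invariant [12].

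Section II introduces the model. Section III treats the non-resonant case, with early times in Sec. III A and long times in Sec. III B. Section IV treats a resonance, Sec. V the position–momentum OTOC, and Sec. VI concludes. The longer proofs are in the appendices.

## II. Model: Kicked harmonic oscillator

With unit mass and wave number, the Hamiltonian is

$$H=\frac{P^2}{2}+\frac{\omega^2X^2}{2}+K\cos X\sum_n\delta(t-n\tau),\qquad K>0 .$$

We count time in kicks and use the parameters

$$\theta=\omega\tau=\frac{2\pi}{R},\qquad z=e^{i\theta},\qquad \kappa=\frac K\hbar,\qquad \eta=\frac\hbar\omega,\qquad \epsilon=\frac K\omega=\kappa\eta .$$

### A. Classical dynamics

Put $Y=P/\omega$ and $Z=X+iY$. One period maps $Z$ to $z^{-1}(Z+i\epsilon\sin X)$. Following Ref. [3], the system is called resonant when $R$ is an integer. The map depends only on $\theta$ and $\epsilon$, so the semiclassical limit is $\eta\to0$ with these two held fixed.

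### B. Quantum dynamics

We have $[\hat X,\hat Y]=i\eta$ and $\hat Z=\sqrt{2\eta}\,\hat a$. The Floquet operator is $\hat U=e^{-i\theta\hat a^\dagger\hat a}e^{-i\kappa\cos\hat X}$, and $\hat A(t)=\hat U^{\dagger t}\hat A\hat U^t$. Iterating the one-period map gives [3]

$$z^t\hat Z(t)=\hat Z+i\epsilon\sum_{j=0}^{t-1}z^j\sin\hat X(j).\tag{3}$$

For $\xi\in\mathbb C$, define the displacement operator $W(\xi)=\exp[i(\hat X\operatorname{Re}\xi+\hat Y\operatorname{Im}\xi)]$. It satisfies

$$W(\xi)W(\xi')=e^{-\frac{i\eta}{2}\operatorname{Im}(\bar\xi\xi')}W(\xi+\xi'),\quad [\hat Z,W(\xi)]=i\eta\xi W(\xi),\quad [W(\xi),\hat Z^\dagger]=i\eta\bar\xi W(\xi).\tag{4}$$

Free evolution replaces $\xi$ by $z\xi$. The kick then multiplies $W(z\xi)$ on the right by

$$e^{i\kappa[\cos(\hat X-y)-\cos\hat X]}=e^{2i\kappa\sin(y/2)\sin(\hat X-y/2)},\qquad y=\eta\operatorname{Im}(z\xi).$$

The expansion $e^{ix\sin u}=\sum_nJ_n(x)e^{inu}$ and Eq. (4) give the known Bessel recursion [4,13],

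$$\hat U^\dagger W(\xi)\hat U=\sum_{n\in\mathbb Z}J_n\!\Big(2\kappa\sin\frac{\eta\operatorname{Im}(z\xi)}2\Big)\,W(z\xi+n).\tag{5}$$

Since $|J_n(x)|\le|x/2|^{|n|}/|n|!$, every series obtained by iterating Eq. (5) converges absolutely in operator norm, also with polynomial weights in the labels.

The state average is that of Refs. [3,4],

$$\langle\hat A\rangle_\infty=\lim_{N\to\infty}\frac1N\sum_{n<N}\langle n|\hat A|n\rangle .$$

Appendix A shows that, for an absolutely convergent sum over distinct labels,

$$\hat A=\sum_\xi c_\xi W(\xi)\quad\Longrightarrow\quad\langle\hat A^\dagger\hat A\rangle_\infty=\sum_\xi|c_\xi|^2 .\tag{6}$$

The same value is the limit in individual Fock states $|n\rangle$ as $n\to\infty$, and in thermal states as the temperature tends to infinity.

## III. Scrambling at non-resonances

Let $d$ be the degree of $z$ over the rationals, with $d=\infty$ if $z$ is transcendental. Only countably many $R$ have $d<\infty$. By the Gelfond–Schneider theorem [14], $\alpha^\beta$ is transcendental for algebraic $\alpha\ne0,1$ and algebraic irrational $\beta$. Applied to $z=(-1)^{2/R}$, it gives $d=\infty$ for every algebraic irrational $R$. This includes the golden mean used in Ref. [3].

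Squaring the amplitudes in Eq. (5) defines a random walk in the complex plane:

$$\xi_0=1,\qquad \xi_j=z\xi_{j-1}+n_j,\qquad \operatorname{Prob}(n_j=n\mid\text{past})=J_n\!\Big(2\kappa\sin\frac{\eta\operatorname{Im}(z\xi_{j-1})}2\Big)^{2}.\tag{7}$$

The jump law is symmetric. Parseval's identity for $e^{ix\sin u}$ and its derivatives gives

$$\sum_nJ_n^2=1,\qquad\sum_nn^2J_n^2=\frac{x^2}2,\qquad\sum_nn^4J_n^2=\frac{x^2}2+\frac{3x^4}8,\qquad\sum_nJ_n'^{\,2}=\frac12 .\tag{8}$$

Set $n_0=1$, so that $\xi_j=\sum_{i\le j}n_iz^{j-i}$. Each jump has conditional mean zero, so $\mathbb E\,n_in_j=0$ for $i\ne j$. Also $\operatorname{Im}(z\xi_{j-1})=\operatorname{Im}\xi_j$. Hence $v_j=\mathbb E\,n_j^2$ satisfies

$$v_0=1,\qquad v_j=\kappa^2(1-F_j)\quad(j\ge1),\qquad F_j=\mathbb E\cos(\eta\operatorname{Im}\xi_j).\tag{9}$$

**Proposition 1.** *For $t\le d$ and all $K$ and $\hbar$,*

$$\overline C(t)=1+\frac{\epsilon^2}8\sum_{j=0}^{t-1}\mathbb E|\xi_j|^2=1+\frac{\epsilon^2t}8+\frac{\epsilon^2\kappa^2}8\sum_{j=1}^{t-1}(t-j)(1-F_j).\tag{10}$$

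The first equality is essentially the Bessel sum of Ref. [4], read as an expectation and stated for general $z$. We include the short proof.

*Proof.* By Eq. (5), $e^{i\hat X(j)}=\sum\mathcal A\,W(\xi_j)$. The sum runs over paths $(n_1,\dots,n_j)$, and the real amplitude $\mathcal A$ squares to the probability of the path. Equations (3) and (4) give

$$z^t[\hat a(t),\hat a^\dagger]=1+\frac{i\epsilon}4\sum_{j=0}^{t-1}z^j\sum_{\rm paths}\mathcal A\,\bar\xi_j\,[W(\xi_j)+W(-\xi_j)].$$

The labels $0$ and $\pm(z^j+n_1z^{j-1}+\dots+n_j)$ are the values at $z$ of distinct integer polynomials of degree below $d$. They are therefore distinct, and Eq. (6) gives the first equality. The second follows from $\mathbb E|\xi_j|^2=\sum_{i\le j}v_i$. ∎

For $d=\infty$, the same argument shows that $F_j$ is itself a four-point function:

$$F_j=\operatorname{Re}\big\langle e^{-i\hat X(j)}e^{-i\hat X}e^{i\hat X(j)}e^{i\hat X}\big\rangle_\infty .$$

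The first two terms of Eq. (10) are Eq. (2). Since $|F_j|\le1$, the last term is at most $\kappa^2t$ times the linear term. Thus Eq. (2) is accurate for $t\ll\hbar^2/K^2$.

### A. Early-time dynamics

In the semiclassical limit, the cosine in Eq. (9) can be expanded and the equations for $v_j$ close. Define

$$u_0=1,\qquad u_j=\frac{\epsilon^2}2\sum_{m=1}^j\sin^2(m\theta)\,u_{j-m},\qquad C_{\rm cl}(t)=1+\frac{\epsilon^2}8\sum_{j=0}^{t-1}(t-j)u_j .$$

**Proposition 2.** *Let $z$ be transcendental and $B=1+\frac72\epsilon^2+\frac38\epsilon^4$. For all $t$,*

$$0\le C_{\rm cl}(t)-\overline C(t)\le\eta^2B^t .\tag{11}$$

*Moreover, $C_{\rm cl}(t)/\Lambda^t$ tends to a positive constant, where $\Lambda$ is the unique root greater than $1$ of*

$$(\Lambda-1)(\Lambda^2-2\Lambda\cos2\theta+1)=\tfrac12\epsilon^2\sin^2\!\theta\;\Lambda(\Lambda+1).\tag{12}$$

The proof is in Appendix B. As $\eta\to0$, the OTOC therefore grows at the rate $\ln\Lambda$ for times up to any fixed fraction, less than one, of $\ln(\eta^{-2})/\ln(B/\Lambda)$. The rate is positive for every $K>0$ and equals $\epsilon^2/4+O(\epsilon^4)$ for weak kicks. Cubic equations of this kind are known for the second moments of oscillators with random frequency [15].

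### B. Long-time dynamics

By Eq. (10), the long-time growth is decided by the time average of $F_j$. If $F_j$ approached $1$, the walk would freeze and the growth would be slower than quadratic.

This possibility has to be excluded, because the jump rate vanishes whenever $\eta\operatorname{Im}(z\xi)\in2\pi\mathbb Z$. The origin is a fixed point. For transcendental $z$, Kronecker's theorem also gives points far from the origin at which the walk is nearly frozen for arbitrarily many steps.

**Theorem 1.** *Let $z=e^{2\pi i/R}$ be transcendental and let $K,\hbar,\omega>0$. There is a constant $C$, depending on $\theta$, $\kappa$ and $\eta$, such that for all $T\ge2$*

$$\frac1T\sum_{j=1}^T|F_j|\le C\,T^{-1/6}(\ln T)^{5/2}.\tag{13}$$

*Consequently,*

$$\overline C(t)=\frac{K^4t^2}{16\,\omega^2\hbar^2}\Big[1+O\big(t^{-1/6}(\ln t)^{5/2}\big)\Big].\tag{14}$$

Equation (14) follows by inserting Eq. (13) into Eq. (10), since $\sum_{j<t}(t-j)=t(t-1)/2$. Equation (13) is proved in Appendix C.

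The idea is as follows. The walk preserves area, so its entropy never decreases. It spreads at most diffusively, so it produces only $O(\ln T)$ entropy in $T$ steps. A typical step therefore changes its distribution very little, and the distribution must be almost invariant under the available jumps. A finite-difference argument shows that no trap is deep enough to obstruct this, apart from a small neighborhood of the origin, which the walk rarely enters. An almost translation-invariant distribution has a small Fourier coefficient $F_j$.

The leading coefficient in Eq. (14) has no further dependence on $R$. It is $(K/\hbar)^2$ times the coefficient $K^2/16\omega^2$ found in Ref. [3] for weak kicks at the quantum resonance $R=4$. The linear and quadratic laws intersect at $t=2\hbar^2/K^2$, a long time for weak kicks.

Theorem 1 also constrains individual states. The squared operator norm of $[\hat a(t),\hat a^\dagger]$ is at least $\overline C(t)$. By the uniform boundedness principle, the vectors for which $C_{|\psi\rangle}(t)=O(t^{2-\gamma})$ for some $\gamma>0$ form a meagre subset of the Hilbert space.

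## IV. An analytically tractable resonance

At $R=4$ and $\hbar=\pi\omega$, the operators $e^{i\hat X}$ and $e^{i\hat Y}$ anticommute. The dynamics then reduces to a family of $2\times2$ matrices, labelled by a two-dimensional quasi-momentum. For $K<\pi\hbar$, the two quasi-energy bands touch at four Dirac points.

**Theorem 2.** *Let $R=4$, $\hbar=\pi\omega$ and $0<K<\pi\hbar$. As $t\to\infty$ through even integers,*

$$\overline C(t)=\frac{3}{8\pi}\frac{K^2}{\omega^2}\,t^2\ln t+O(t^2),\qquad C_{|0\rangle}(t)=\frac{5\vartheta^2}{8\pi}\frac{K^2}{\omega^2}\,t^2\ln t+O(t^2),\tag{15}$$

*where $\vartheta=\sum_{m\in\mathbb Z}(-1)^me^{-\pi m^2}\approx0.9136$.*

The commutator acts as a second derivative in quasi-momentum. At distance $r\gtrsim1/t$ from a Dirac point it has size $t/r$, and integrating its square produces the logarithm. Appendix D gives the proof.

The quadratic law at resonance proposed in Ref. [3] is therefore not general. It fails here for arbitrarily weak kicks, and already in the vacuum state.

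## V. OTOC for phase space operators

The non-resonant law is not special to ladder operators. Equation (3) gives

$$\hat X(t)=\hat X\cos t\theta+\hat Y\sin t\theta+\epsilon\sum_{j<t}\sin[(t-j)\theta]\sin\hat X(j).$$

Let $z$ be transcendental. Using $[W(\xi),\hat Y]=-\eta\operatorname{Re}\xi\;W(\xi)$ and repeating the proof of Proposition 1, we find that the averaged OTOC of $\hat X$ and $\hat P$ is

$$\overline{C_{XP}}(t)=\hbar^2\Big[\cos^2t\theta+\frac{\epsilon^2}2\sum_{j<t}\sin^2[(t-j)\theta]\;\mathbb E(\operatorname{Re}\xi_j)^2\Big].$$

By Eq. (9),

$$\mathbb E(\operatorname{Re}\xi_j)^2=\sum_{i\le j}v_i\cos^2[(j-i)\theta]=\frac{\kappa^2j}2+O\Big(1+\sum_{i\le j}|F_i|\Big).$$

Since $\sum_{j<t}j\sin^2[(t-j)\theta]=t^2/4+O(t)$, Eq. (13) yields

$$\overline{C_{XP}}(t)=\frac{K^4t^2}{16\,\omega^2}\Big[1+O\big(t^{-1/6}(\ln t)^{5/2}\big)\Big].$$

## VI. Summary and Discussion

We have found the long-time asymptotics of the state-averaged OTOC of the KHO for every kick strength and all but countably many frequency ratios. The growth is quadratic, with coefficient $K^4/16\omega^2\hbar^2$. The linear law of Refs. [3,4] describes an initial stage only. Quadratic growth is thus not a signature of resonance, although weak kicks make it emerge much later away from resonance. At resonance, band touchings can raise the growth to $t^2\ln t$.

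These results have three limits.

1. Theorem 1 does not cover algebraic $z$, which includes all rational $R$. For these values, different paths can interfere once $t>d$.
2. As in Refs. [3,4], the state average is taken before the long-time limit. Theorem 1 does not determine the behavior of a specified low-energy state, and it is compatible with the stagnant vacuum OTOC reported in Ref. [3] away from resonance.
3. The error constant is not shown to be uniform in the parameters, and we do not claim that the exponent $1/6$ is optimal.

A natural next question is how long Eq. (14) remains accurate at a large but finite temperature.

## Appendix A: Averages of displacement operators

The diagonal elements are

$$\langle n|W(\xi)|n\rangle=e^{-\eta|\xi|^2/4}L_n(\eta|\xi|^2/2).$$

They are bounded by $1$. They tend to zero for $\xi\ne0$, because $L_n(x)=O(n^{-1/4})$ at fixed $x>0$ (Ref. [16], Theorem 8.22.1). In a thermal state with mean occupation $\bar n$, the expectation is $e^{-\eta(2\bar n+1)|\xi|^2/4}$, which also tends to zero.

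Each of the three limits therefore assigns the value $\delta_{\xi,0}$ to $W(\xi)$. Expanding $\hat A^\dagger\hat A$ with Eq. (4) and using dominated convergence gives Eq. (6).

## Appendix B: The semiclassical estimate

At step $j$, the Bessel argument has modulus at most $\epsilon|\xi_{j-1}|$. Expanding $|z\xi_{j-1}+n_j|^4$ and using Eq. (8), we get

$$\mathbb E|\xi_j|^4\le\big(1+3\epsilon^2+\tfrac38\epsilon^4\big)\,\mathbb E|\xi_{j-1}|^4+\tfrac12\epsilon^2\,\mathbb E|\xi_{j-1}|^2 .$$

By induction and the Cauchy–Schwarz inequality, $\mathbb E|\xi_j|^4\le B^j$.

Orthogonality of the jumps gives $\mathbb E(\operatorname{Im}\xi_j)^2=\sum_{m=1}^j\sin^2(m\theta)v_{j-m}$. Also $|\operatorname{Im}\xi_j|\le|\xi_{j-1}|$ and $0\le y^2/2-(1-\cos y)\le y^4/24$. Equation (9) then implies

$$0\le\frac{\epsilon^2}2\sum_{m=1}^j\sin^2(m\theta)\,v_{j-m}-v_j\le\frac{\epsilon^2\eta^2}{24}B^{j-1}.$$

It follows by induction that $v_j\le u_j$. The sums $\Gamma_j=\sum_{i\le j}(u_i-v_i)$ obey

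$$\Gamma_j\le\big(1+\tfrac12\epsilon^2\big)\Gamma_{j-1}+\frac{\epsilon^2\eta^2}{24}B^{j-1},\qquad\Gamma_0=0,$$

so $\Gamma_j\le\eta^2B^j/72$. Summing $C_{\rm cl}-\overline C=\frac{\epsilon^2}8\sum_{j<t}\Gamma_j$ proves Eq. (11).

The function $\frac{\epsilon^2}2\sum_{m\ge1}\sin^2(m\theta)\Lambda^{-m}$ decreases from $\infty$ to $0$ on $\Lambda>1$. It equals $1$ at a unique point, which is at most $1+\epsilon^2/2<B$. Summing the geometric series turns this condition into Eq. (12).

At that point, the terms of the series form an aperiodic probability distribution with finite mean, and $u_j\Lambda^{-j}$ is its renewal sequence. By the renewal theorem [17], $u_j\Lambda^{-j}$ converges to the reciprocal of the mean. Hence $C_{\rm cl}(t)/\Lambda^t$ has a positive limit. ∎

## Appendix C: Decay of the four-point function

We prove Eq. (13) for the walk (7). This part uses only that $R$ is irrational. It suffices to consider large $T$. Positive constants $c,C$ depend only on $\theta,\kappa,\eta$.

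Pass to the rotating frame $\zeta_j=z^{-j}\xi_j$, and define

$$e_j=z^{-j},\qquad\varphi_j(\zeta)=\eta\operatorname{Im}(z^j\zeta),\qquad w_j(\zeta)=|\sin(\varphi_j(\zeta)/2)| .$$

Step $j$ moves $\zeta$ to $\zeta+ne_j$ with probability $p_j(n|\zeta)=J_n(2\kappa w_j(\zeta))^2$, and $F_j=\mathbb E\cos\varphi_j(\zeta_{j-1})$. The function $w_j$ is even and satisfies

$$w_j(\zeta+\zeta')\le w_j(\zeta)+w_j(\zeta'),\quad w_j(\zeta+ne_j)=w_j(\zeta),\quad w_j(e_i)=w_i(e_j),\quad w_j(\zeta)\le\tfrac\eta2|\zeta| .\tag{C1}$$

### 1. Smoothing the initial point

Start a second walk uniformly in the disc of radius $T^{-2}$ about $1$. While the two walks make the same jumps, their Bessel arguments differ by at most $\epsilon T^{-2}$. Equation (8) and the Cauchy–Schwarz inequality give

$$\sum_n|J_n(x)^2-J_n(x')^2|\le\sqrt2\,|x-x'| .$$

The walks can therefore be coupled to make identical jumps for $2T$ steps, except with probability $C/T$. Each $F_j$ with $j\le2T$ changes by $O(1/T)$, so we may work with the second walk.

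Let $\mu_j$ be its law and $f_j$ its density. By Eq. (C1) and the symmetry of the jumps,

$$f_j(\zeta)=\sum_np_j(n|\zeta)\,f_{j-1}(\zeta+ne_j).\tag{C2}$$

In particular $f_j\le T^4/\pi$. By Eq. (8), $\mathbb E|\zeta_j|^2\le4+2\kappa^2j$.

### 2. Entropy and approximate invariance

The two bounds just given make the entropy $S_j=-\int f_j\ln f_j$ finite. We have $S_0=\ln(\pi T^{-4})$. Since Gaussians maximize entropy at a given second moment, $S_j\le\ln[\pi e(4+2\kappa^2j)]$. The increments $h_j=S_j-S_{j-1}$ therefore satisfy

$$\sum_{j\le2T}h_j\le C\ln T.\tag{C3}$$

Abbreviate $f=f_{j-1}$, $e=e_j$ and $p(n)=p_j(n|\zeta)$. Because $p(n)$ is invariant under translation by $e$,

$$h_j=\int\sum_np(n)f(\zeta+ne)\ln\frac{f(\zeta+ne)}{f_j(\zeta)}\,d^2\zeta\;\ge\int\sum_np(n)\Big(\sqrt{f(\zeta+ne)}-\sqrt{f_j(\zeta)}\Big)^2d^2\zeta .$$

The inequality is the standard bound of relative entropy by squared Hellinger distance, applied to two probability densities on $\mathbb C\times\mathbb Z$.

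Combine the terms $n$ and $n+1$ using $(x-y)^2\le2x^2+2y^2$, and translate $\zeta$ by $-ne$. This gives

$$\int M(2\kappa w_j)\Big(\sqrt{f(\zeta+e)}-\sqrt{f(\zeta)}\Big)^2d^2\zeta\le4h_j,\qquad M(x)=\sum_n\min\{J_n(x)^2,J_{n+1}(x)^2\}.$$

We have $M(x)\ge cx^2$ on $[0,2\kappa]$. Near zero this follows from the term $n=0$. Elsewhere it follows from any fixed term with $n>2\kappa$, since $J_n$ has no zero in $(0,n]$ [18].

Define

$$\mathcal D_j(g)=\int w_j(\zeta)\,|g(\zeta+e_j)-g(\zeta)|\,d^2\zeta .$$

The Cauchy–Schwarz inequality now gives $\mathcal D_j(f_{j-1})\le C\sqrt{h_j}$. Telescoping in Eq. (C2) and using $\sum_n|n|p(n)\le\sqrt2\,\kappa w_j$, we also get

$$\|f_j-f_{j-1}\|_1\le\sqrt2\,\kappa\,\mathcal D_j(f_{j-1})\le C\sqrt{h_j}.$$

Let $L=\lceil A\ln T\rceil$, with $A$ fixed in the next step, and put $\Delta_s=\sum_{j=s+1}^{s+L}\sqrt{h_j}$ for $0\le s<T$. Note that $\mathcal D_j(f_s)\le\mathcal D_j(f_{j-1})+2\|f_{j-1}-f_s\|_1$. Together with Eq. (C3), this yields

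$$\mathcal D_j(f_s)\le C\Delta_s\quad(s<j\le s+L),\qquad\sum_{s<T}\Delta_s\le C\,T^{1/2}(\ln T)^{3/2}.\tag{C4}$$

### 3. Absence of deep traps

Put $\rho=T^{-1/3}$. We claim that $A$ and $c$ can be chosen so that, for every $s$,

$$\rho\le|\zeta|\le T+1\quad\Longrightarrow\quad w_j(\zeta)\ge\delta:=c\rho\quad\text{for some }j\in(s,s+L].\tag{C5}$$

Since $R$ is irrational, we can fix an integer $q\ge1$ with $0<b:=|z^q-1|\le1/8$. Let $\nu\ge0$ be the least integer with $\eta|\zeta|b^\nu\le1$, and set $\zeta'=(z^q-1)^\nu\zeta$.

If $\nu=0$, then $|\zeta'|\ge\rho$. If $\nu\ge1$, minimality gives $\eta|\zeta'|>b$ and $8^{\nu-1}<\eta(T+1)$. In both cases $2^{-\nu}|\zeta'|\ge c\rho$ and $\nu\le C\ln T$.

The inequality $|\sin y|+|\sin(y+\theta)|\ge|\sin\theta|$ shows that some $i\in\{s+1,s+2\}$ satisfies

$$\tfrac12\eta|\zeta'||\sin\theta|\le|\varphi_i(\zeta')|\le1 .$$

Hence $w_i(\zeta')\ge c|\zeta'|$. On the other hand, expanding $(z^q-1)^\nu$ into $2^\nu$ signed monomials and using Eq. (C1) gives

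$$w_i(\zeta')\le2^\nu\max_{0\le m\le\nu}w_{i+mq}(\zeta).$$

This proves Eq. (C5), once $A$ is large enough that $L\ge2+\nu q$.

### 4. Two reference directions

Fix an integer $m_0\ge1$ such that $\beta=m_0\theta$, reduced modulo $2\pi$, satisfies

$$0<|\beta|<\min(1,1/\eta),\qquad\eta\cos(\beta/2)\notin2\pi\mathbb Z .$$

Every sufficiently small nonzero $\beta$ has these properties, so $m_0$ exists. Put $k=s+1$, $l=k+m_0$ and $\alpha=\eta\sin\beta$. Then $0<|\alpha|<1$ and $\varphi_k(e_l)=-\alpha$.

For a unit vector $e$, the numbers $\varphi_k(e)$ and $\varphi_l(e)$ have the form $\eta\sin(\gamma\mp\beta/2)$, and they differ by less than $1$. If both belonged to $2\pi\mathbb Z$, they would be equal. That would force $\cos\gamma=0$ and $\eta\cos(\beta/2)\in2\pi\mathbb Z$, which we excluded.

By compactness and rotation invariance, there is therefore a $\delta_0>0$, independent of $s$, such that

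$$\max\{w_k(e),w_l(e)\}\ge\delta_0\quad(|e|=1),\qquad w_k(me_l)=w_l(me_k)\ge\delta_0\quad(m=1,2).\tag{C6}$$

We take $T$ so large that $2\delta\le\delta_0$, $\eta\rho\le\delta_0$, $\rho<1/2$ and $L>m_0$.

### 5. Probability near the origin

Let $\Omega$ be the disc $|\zeta|<\rho$. Given a unit vector $e$, choose $i\in\{k,l\}$ with $w_i(e)\ge\delta_0$. The discs $\Omega+e+ne_i$, $n\ge0$, are disjoint, and $w_i\ge\delta_0/2$ on each of them. Their probabilities tend to zero as $n\to\infty$, so telescoping gives

$$\mu_s(\Omega+e)\le\frac2{\delta_0}\mathcal D_i(f_s)\le C\Delta_s .\tag{C7}$$

On $\Omega$, the Bessel argument is at most $\epsilon\rho$. Thus $p_j(\pm1|\zeta)\le C\rho^2$ there, and $\sum_{|n|\ge2}\sup_{\zeta\in\Omega}p_j(n|\zeta)\le C\rho^4$. Integrating Eq. (C2) over $\Omega$ and using Eq. (C7), we obtain

$$\mu_{s+1}(\Omega)\le\mu_s(\Omega)+C\rho^2\Delta_s+C\rho^4 .$$

Since $\mu_0(\Omega)=0$, Eq. (C4) gives

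$$\mu_s(\Omega)\le C\,T^{-1/6}(\ln T)^{3/2}\qquad(s\le T).\tag{C8}$$

### 6. Invariance under one translation

For $s<j\le s+L$, call the edge $\{y,y+e_j\}$ *open* if $w_j(y)\ge\delta$. Call a point $y$ *blocked* if both $w_k(y)<\delta$ and $w_l(y)<\delta$. Consider the nine-point grid

$$Q=\{\zeta+me_k+ne_l:\ m,n=0,1,2\}.$$

The function $w_k$ is constant on each row parallel to $e_k$. By Eqs. (C1) and (C6), it is below $\delta$ on at most one row. The same holds for $w_l$ and the columns. Every open row meets every open column. Therefore $Q$ has at most one blocked point, and all its other points are connected by open edges. The same is true of every translate of $Q$.

Suppose $y_0\in Q$ is blocked and $\rho\le|y_0|\le T+1$. Equation (C5) provides an open edge from $y_0$ to some $y_0+e_j$. By Eq. (C6), there is an $i\in\{k,l\}$ with $w_i(e_j)=w_j(e_i)\ge2\delta$. This has two consequences.

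- We have $w_i(y_0+e_j)\ge\delta$, so $y_0+e_j$ is not blocked.
- Each of the three lines of $Q$ parallel to $e_i$ contains a point $y$ with $w_j(y)\ge\delta$.

Among these three points, at most one is blocked, and at most one has a blocked translate $y+e_j$. Choose $y$ with neither defect. There is then an open path that goes from $y_0$ to $y_0+e_j$, continues inside $Q+e_j$ to $y+e_j$, and returns to $y$. Thus $y_0$ is connected to the unblocked points of $Q$.

Now let

$$\mathcal G=\{\zeta:\ |\zeta|\le T,\ \zeta\notin\Omega,\ \zeta+e_l\notin\Omega\}.$$

We have shown that each $\zeta\in\mathcal G$ is joined to $\zeta+e_l$ by an open path, which we may take to be self-avoiding. Its edges belong to a list of $O(L)$ edges whose positions relative to $\zeta$ are fixed. These are the edges of $Q$, the edges of the grids $Q+e_j$, and the edges joining $Q$ to those grids.

Across an open edge,

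$$|f_s(y+e_j)-f_s(y)|\le\delta^{-1}w_j(y)\,|f_s(y+e_j)-f_s(y)| .$$

Sum the right-hand side over the whole list, integrate, and use Eq. (C4):

$$\int_{\mathcal G}|f_s(\zeta+e_l)-f_s(\zeta)|\,d^2\zeta\le CL\rho^{-1}\Delta_s .$$

The integral over the complement of $\mathcal G$ is at most

$$2\mu_s(\Omega)+\mu_s(\Omega+e_l)+\mu_s(\Omega-e_l)+2\mu_s(|\zeta|>T-1).$$

Equations (C7) and (C8) and Chebyshev's inequality bound these terms. Altogether,

$$\|f_s(\cdot+e_l)-f_s\|_1\le CL\rho^{-1}\Delta_s+C\,T^{-1/6}(\ln T)^{3/2}.\tag{C9}$$

Finally, $\varphi_k(e_l)=-\alpha$ and $k=s+1$ imply

$$|1-e^{i\alpha}|\;\Big|\int e^{i\varphi_{s+1}}f_s\,d^2\zeta\Big|\le\|f_s(\cdot+e_l)-f_s\|_1 .$$

The factor $|1-e^{i\alpha}|$ is a positive constant, and the real part of the integral is $F_{s+1}$ up to $O(1/T)$. Summing over $s<T$ with Eqs. (C4) and (C9) gives $\sum_{j\le T}|F_j|\le C\,T^{5/6}(\ln T)^{5/2}$. This proves Theorem 1. ∎

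## Appendix D: Dirac points at $R=4$

### 1. Reduction to matrices

For $R=4$, we have $\hat U^2=e^{-i\pi\hat a^\dagger\hat a}V$ with $V=e^{-i\kappa\cos\hat Y}e^{-i\kappa\cos\hat X}$. Parity commutes with $V$. For $t=2s$, therefore,

$$(-1)^s\hat Z(t)=\hat Z+V^{-s}[\hat Z,V^s].$$

At $\eta=\pi$, the assignment

$$W(m+in)\ \mapsto\ \mathsf W_{mn}(\mathbf k)=i^{mn}e^{i(mk_1+nk_2)}\sigma_1^m\sigma_2^n,\qquad m,n\in\mathbb Z,$$

respects products and adjoints. Here $\sigma_i$ are the Pauli matrices and $\mathbf k\in[-\pi,\pi)^2$. By Eq. (4), the maps $[\hat Z,\cdot\,]$ and $[\,\cdot,\hat Z^\dagger]$ become $\eta D$ and $\eta\bar D$, where $D=\partial_{k_1}+i\partial_{k_2}$. Hence

$$(-1)^s[\hat a(t),\hat a^\dagger]\mapsto1+\frac\eta2G_s,\qquad G_s=\bar D\big(V^{-s}DV^s\big),\qquad V=e^{-i\kappa\sigma_2\cos k_2}e^{-i\kappa\sigma_1\cos k_1}.$$

The matrices $\mathsf W_{mn}$ are orthonormal for the normalized trace averaged over $\mathbf k$. Expectations are therefore given by $\int\operatorname{tr}[\varrho(\mathbf k)A(\mathbf k)]\,d^2k/(2\pi)^2$. The state average has $\varrho=1/2$. The vacuum has the smooth weight

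$$\varrho=\frac12\sum_{m,n}e^{-\pi(m^2+n^2)/4}\,\mathsf W_{mn}^\dagger .\tag{D1}$$

### 2. Expansion near the band touchings

Write $V=e^{-iE\,\mathbf n\cdot\boldsymbol\sigma}$, with $\mathbf n$ a unit vector. Then $\cos E=\cos(\kappa\cos k_1)\cos(\kappa\cos k_2)$. For $0<\kappa<\pi$, we have $V=\pm1$ only at the four points $\mathbf k_0=\frac\pi2(\chi_1,\chi_2)$ with $\chi_i=\pm1$. At these points $V=1$.

Elsewhere $E$ and $\mathbf n$ are smooth, and direct differentiation gives

$$V^{-s}DV^s=-i\big[s(DE)\,\mathbf n+\sin sE\cos sE\;D\mathbf n-\sin^2\!sE\;\mathbf n\times D\mathbf n\big]\cdot\boldsymbol\sigma .\tag{D2}$$

Outside fixed small discs of radius $r_0$ about the four points, $G_s=O(s)$. This region contributes $O(s^2)$ to the OTOC.

Inside a disc, use polar coordinates $(r,\gamma)$ about $\mathbf k_0$. The vector $E\mathbf n$ is smooth in $\mathbf k$, so $E/r$ and $\mathbf n$ are smooth in $(r,\gamma)$ up to $r=0$. Their expansions are

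$$E=\kappa r+O(r^2),\qquad\mathbf n=\mathbf n_0+O(r),\qquad\mathbf n_0=-(\chi_1\cos\gamma,\ \chi_2\sin\gamma,\ 0).$$

With $\mathbf n_0'=d\mathbf n_0/d\gamma$ and $\chi=\chi_1\chi_2$, we have $\mathbf n_0\times\mathbf n_0'=\chi\,\mathbf e_3$.

In these coordinates $D=e^{i\gamma}(\partial_r+ir^{-1}\partial_\gamma)$. Applying $\bar D$ to Eq. (D2) gives

$$G_s=-i\frac{s\kappa}r(\mathbf n_0+i\mathbf b)\cdot\boldsymbol\sigma+O(s+r^{-2}),\qquad\mathbf b=(\cos2sE-1)\,\mathbf n_0'-\chi\sin2sE\;\mathbf e_3 .$$

Consequently,

$$G_s^\dagger G_s=\frac{s^2\kappa^2}{r^2}\Big[3+2\chi\sigma_3-2(1+\chi\sigma_3)\cos2sE+2\chi(\mathbf n_0\times\mathbf e_3)\cdot\boldsymbol\sigma\,\sin2sE\Big]+O\Big(\frac{s^2}r+\frac s{r^3}+\frac1{r^4}\Big).$$

### 3. Integration

Integrate over $1/s\le r\le r_0$. The remainder contributes $O(s^2)$, as does replacing $\varrho(\mathbf k)$ by $\varrho(\mathbf k_0)$. For small $r_0$ we have $\partial_rE\ge\kappa/2$, so one integration by parts gives $\int_{1/s}^{r_0}e^{2isE}\,dr/r=O(1)$. The oscillating terms therefore also contribute $O(s^2)$.

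For $r<1/s$, differentiating the product $V^s$ directly gives $G_s=O(s^2)$. This disc has area $O(s^{-2})$ and again contributes $O(s^2)$. The same bounds show that the terms linear in $G_s$ contribute $O(s)$.

Only the non-oscillating part produces a logarithm. With $s=t/2$, the OTOC equals

$$\frac{\epsilon^2}{32\pi}\,t^2\ln t\sum_{\mathbf k_0}\operatorname{tr}\big[\varrho(\mathbf k_0)(3+2\chi\sigma_3)\big]+O(t^2).$$

For $\varrho=1/2$, the sum is $12$.

For the vacuum, only terms with $m,n$ both even contribute to $\operatorname{tr}\varrho$, and only terms with $m,n$ both odd contribute to $\operatorname{tr}(\varrho\sigma_3)$. Equation (D1) gives

$$\operatorname{tr}\varrho(\mathbf k_0)=\vartheta^2,\qquad\operatorname{tr}[\varrho(\mathbf k_0)\sigma_3]=\chi\Big(\sum_{m\ \rm odd}e^{-\pi m^2/4}\Big)^2=\chi\vartheta^2,$$

where the last equality is Poisson summation. The sum is then $20\vartheta^2$. These two values give Eq. (15). ∎
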